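\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pal}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title[Inversion of almost duality]{On the inversion of almost duality for Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubrovin's Reconstruction Theorem recovers a Frobenius manifold from its almost dual together with an auxiliary vector field. We remove this field from the hypotheses. In every dimension and for every charge, the duals of semisimple Frobenius manifolds are characterized by a linear algebraic system involving the derivatives of the dual potential up to order five. Order four does not suffice. We describe all semisimple Frobenius structures with a given dual in terms of monodromy data; there is only one, up to scale, when the Stokes matrix is indecomposable. We also answer Dubrovin's question about Veselov's real $\vee$-systems: an irreducible one is dual to a Frobenius manifold only if it is a Coxeter system with equal weights.
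\end{abstract}

\maketitle

\section{Introduction}

The WDVV associativity equations have two well-known kinds of solutions. Those met in quantum cohomology and singularity theory are potentials of Frobenius manifolds. For others, such as the logarithmic prepotentials of Seiberg--Witten theory, the unity is the radial vector field. Dubrovin's almost duality \cite{Du} turns solutions of the first kind into solutions of the second.

The way back is his Reconstruction Theorem. It applies, for charge $d\neq1$, when one is also given a vector field $e$ that shifts the parameter of all twisted periods (Axiom AFM3). The theorem does not say when such a field exists, how to find it, or whether it is unique. The field remains part of the data in the later forms of the duality \cite{Ma05,DS,KMS}. Existence and uniqueness results are known on orbit spaces of reflection groups \cite{KMS,AL}. Recognizing the duals of Frobenius manifolds among all solutions is named in \cite{SS} as one of the main problems of the subject.

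In this paper we reconstruct the Frobenius manifold from the dual potential alone. In the semisimple case, existence is decided by linear algebra on the 5-jet of the potential at one generic point, whatever the dimension and the charge, and the order five is optimal. The same linear system yields all the possible fields $e$. Without semisimplicity we obtain a criterion of order $n^2+3$ in dimension $n$, and we do not claim that this order is optimal.

Section \ref{s2} collects the facts we need about almost duality. The new Reconstruction Theorem is proved in Section \ref{s3}. In Section \ref{s4} we solve the uniqueness problem for semisimple Frobenius manifolds in terms of their monodromy data. Section \ref{s5} contains examples showing that the results are sharp. There we also decide which real $\vee$-systems satisfy AFM3, a question left open in \cite[Section 5.2, Remark 2]{Du}.

\section{A brief account of almost duality}\label{s2}

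All manifolds are connected and of complex dimension $n$, and all tensors are holomorphic. We use the notation of \cite{Du} where possible.

\subsection{Frobenius manifolds, their duals, and twisted periods}

\ \par\medskip
{\bf Definition 1.} A {\it Frobenius structure} of charge $d$ consists of a flat metric $\langle\ ,\ \rangle$, a commutative associative multiplication $\cdot$ of tangent vectors with a parallel unity $e$, and an affine vector field $E$. The tensor $\langle x\cdot y,z\rangle$ and its covariant derivative must be totally symmetric, and
$$
Lie_E(\cdot)=\cdot\,,\qquad Lie_E\langle\ ,\ \rangle=(2-d)\langle\ ,\ \rangle .
$$
Its {\it dual} is defined where $E$ is invertible, by
$$
x*y=\frac{x\cdot y}{E},\qquad (x,y)=\Big\langle x,\frac yE\Big\rangle .
$$

{\bf Definition 2.} A {\it dual-type structure} of charge $d$ on a manifold $M_*$ consists of a flat metric $(\ ,\ )$, with Levi-Civita connection $\nabla$, and a commutative associative multiplication $*$ with a unity $E$. The tensor $(x*y,z)$ and its covariant derivative must be totally symmetric, and
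$$
\nabla E=r\cdot{\rm id},\qquad r:=\frac{1-d}2 .
$$

The name is borrowed from \cite{PS}. For $d\ne1$ these conditions are Axioms AFM1 and AFM2 of \cite{Du}. The dual of any Frobenius structure is a dual-type structure of the same charge \cite[Sections 2.3 and 3]{Du}.

Let $p^1,\dots,p^n$ be flat coordinates and $\pal_i=\pal/\pal p^i$. Indices are moved by $G_{ij}=(\pal_i,\pal_j)$, and repeated indices are summed. Locally $(\pal_i*\pal_j,\pal_k)=F_{ijk}$, where $F$ is the {\it dual potential} and its subscripts denote derivatives. Differentiating $E^lF_{lij}=G_{ij}$ gives $E^lF_{lijk}=-rF_{ijk}$. Hence
\beq\label{lieE}
Lie_E(\ ,\ )=2r\,(\ ,\ ),\qquad Lie_E(*)=0 .
\eeq
The metric carries $*$ to a multiplication of 1-forms. We denote its tensor by $c$, so that $c^{ij}_k=F^{ij}_k$. For a vector field $X$ we put $c(X)^{ij}=X^kc_k^{ij}$. In particular $c(E)^{ij}=G^{ij}$.

For every $\nu\in\CC$ the system
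\beq\label{tw}
\pal_i\pal_jf=\nu F_{ij}^k\,\pal_kf
\eeq
is compatible, so $f$ and $df$ can be prescribed freely at one point. Its solutions are the {\it twisted periods}. Dubrovin's third axiom is the following.

\medskip
{\bf AFM3.} There is a $*$-invertible vector field $e$ such that, for every $\nu$, the map $f\mapsto e(f)$ takes solutions of (\ref{tw}) to solutions of the same system with $\nu-1$ in place of $\nu$.
\medskip

His reconstruction formulae, with division understood in the sense of $*$, are
\beq\label{rec}
x\cdot y=\frac{x*y}{e},\qquad \langle x,y\rangle=\Big(x,\frac ye\Big).
\eeq

\subsection{Canonical coordinates on semisimple duals}

In the coordinates $u_i$ introduced below all sums are written explicitly, and subscripts of $t$ denote derivatives with respect to the $u_i$.

\begin{lemma}\label{can}
Near a point where the algebra is semisimple, a dual-type structure has coordinates $u_i\ne0$ in which
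\beq\label{canform}
\pal_{u_i}*\pal_{u_j}=\frac{\delta_{ij}}{u_i}\,\pal_{u_i},\qquad E=\sum_iu_i\pal_{u_i},\qquad (\ ,\ )=\sum_i\frac{t_i}{u_i}\,du_i^2 .
\eeq
Here $dt=(E,\ \cdot\ )$. The functions $t_i$ do not vanish, are homogeneous of degree $-d$, and satisfy
\beq\label{DE}
2t_{ijk}=\frac{t_{ij}t_{ik}}{t_i}+\frac{t_{ij}t_{jk}}{t_j}+\frac{t_{ik}t_{jk}}{t_k}\qquad\text{for distinct }i,j,k.
\eeq
Conversely, every such $t$ defines a dual-type structure of charge $d$.
\end{lemma}

\pf We use a standard result, which does not require the unity to be flat \cite[Chapter I, \S3]{Ma}. For a flat metric and an invariant semisimple multiplication, the covariant derivative of $(x*y,z)$ is symmetric if and only if the basic idempotents are coordinate fields $\pal_{v_i}$ and the metric has the form $\sum H_i^2dv_i^2$ with $H_i^2=\pal_{v_i}t$.

Putting $u_i=\exp v_i$ we get (\ref{canform}). As $E$ is a gradient, $\nabla E=r\cdot{\rm id}$ is equivalent to $E(H_i)=rH_i$, that is, to the homogeneity of the $t_i$. The rotation coefficients $\beta_{ij}=\pal_{v_j}H_i/H_j$, $i\ne j$, are symmetric. Flatness is therefore equivalent to the Darboux--Egorov equations
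$$
\pal_{v_k}\beta_{ij}=\beta_{ik}\beta_{kj}\quad(i,j,k\text{ distinct}),\qquad E(\beta_{ij})=0 .
$$
The first group is (\ref{DE}). The second follows from $E(H_i)=rH_i$. \epf

\section{Reconstruction from the dual potential alone}\label{s3}

{\bf Definition 3.} A vector field $e$ is {\it admissible} if
\beq\label{adm}
[e,E]=e,\qquad Lie_e\,c=0 .
\eeq
We write $\EE_p$ for the space of germs of admissible fields at $p$. A tangent vector $e$ is {\it regular} if the operator $e*$ has $n$ distinct nonzero eigenvalues.

\medskip
We now introduce a linear algebraic system for $n+n^2$ unknowns $e^i$ and $B_k^i$, where $B^i_k$ stands for $\pal_ke^i$. Put $B_{ki}=G_{il}B_k^l$. The system is
\begin{gather}
E^kB_k^i=(r-1)e^i,\label{L0}\\
\Phi_{ijk}:=e^lF_{lijk}-B_{li}F^l_{jk}-B_{lj}F^l_{ik}+B_k^lF_{lij}=0,\label{L1}\\
\begin{split}
e^lF_{lijkm}&+B_m^lF_{lijk}+B_k^lF_{lijm}-B_{li}F^l_{jkm}-B_{lj}F^l_{ikm}\\
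&+F^s_{ml}\big(B_{si}F^l_{jk}+B_{sj}F^l_{ik}\big)-F^s_{mk}B_s^lF_{lij}=0 .
\end{split}\label{L2}
\end{gather}
The left side of (\ref{L2}) is $D_m\Phi_{ijk}$, where the derivation $D_m$ acts on functions as $\pal_m$ and on the unknowns by
$$
D_me^i=B_m^i,\qquad D_mB_k^i=-F_{mk}^lB_l^i .
$$
For $N\ge0$ let $L_N(p)$ be the space of pairs $(e,B)$ that satisfy, at the point $p$, equation (\ref{L0}) and all equations $D_{m_1}\cdots D_{m_s}\Phi_{ijk}=0$ with $0\le s<N$. This space depends on the derivatives of $F$ at $p$ of order at most $N+3$. In particular, $L_2(p)$ is defined by (\ref{L0})--(\ref{L2}). We call $p$ {\it generic for $L_N$} if $\dim L_N(p)$ takes its least value at $p$. The remaining points form a proper analytic subset.

\begin{theorem}\label{main}
Let $M_*$ carry a dual-type structure of any charge $d$.

{\rm(a)} Formulae (\ref{rec}) give a bijection between the germs $e\in\EE_p$ with $e(p)$ invertible and the germs at $p$ of Frobenius structures with dual $M_*$. Every admissible field is determined by its 1-jet at one point, through the compatible linear system
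\beq\label{prol}
\pal_j\pal_ke^i=-F_{jk}^l\,\pal_le^i .
\eeq

{\rm(b)} If $p$ is generic for $L_{n^2}$, then taking the 1-jet is an isomorphism $\EE_p\to L_{n^2}(p)$.

{\rm(c)} Suppose that $p$ is generic for $L_2$ and that (\ref{L0})--(\ref{L2}) has a solution at $p$ with regular $e$. Then taking the 1-jet is an isomorphism $\EE_p\to L_2(p)$, and near $p$ the structure is the dual of a semisimple Frobenius manifold. Conversely, if the structure is such a dual on some nonempty open set, then these hypotheses hold on a dense open subset of $M_*$.

{\rm(d)} Statement {\rm(c)} is false with $L_1$ in place of $L_2$, already for $n=3$.
\end{theorem}

The main assertion is (c). Part (a) is a first order variant of the reconstruction theorems of \cite{Du,KMS}. Part (b) follows from it by the prolongation argument familiar for Killing fields \cite{No}. Part (d) is proved in Section \ref{sharp}. We divide the proof of the other parts into lemmas.

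\begin{lemma}\label{l1}
A Frobenius structure with dual $M_*$ has an admissible unity $e$ and is given by (\ref{rec}). Conversely, for every invertible admissible $e$, formulae (\ref{rec}) define a Frobenius structure of charge $d$ with Euler field $E$ and dual $M_*$.
\end{lemma}

\pf For any invertible $e$, formulae (\ref{rec}) define Frobenius algebras with unity $e$, and they invert the formulae of Definition 1. The contravariant form of $\langle\ ,\ \rangle$ is $c(e)$. Since $(e*x)\cdot(e*y)=e*x*y$, the multiplication of 1-forms induced by $\cdot$ and $\langle\ ,\ \rangle$ is again $c$. On a Frobenius manifold $[e,E]=e$, and the flow of $e$ preserves the metric and the multiplication. So the unity is admissible.

For the converse we use the family of duals considered at the end of \cite[Section 3]{Du}. Call a nondegenerate contravariant metric {\it good} if it is flat and if the tensor $c$, with indices lowered by this metric, has a totally symmetric covariant derivative. The metric $c(E)$ is good, and nonzero constant multiples of good metrics are good.

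By (\ref{adm}), the local flow of $e$ at time $s$ preserves $c$ and pulls $E$ back to $E+se$. So $c(E)+s\,c(e)$ is good for small $s$, and $\varepsilon\,c(E)+c(e)$ is good for large $\varepsilon$. At a fixed point, goodness means the vanishing of certain rational functions of $\varepsilon$. They have no pole at $\varepsilon=0$, because $c(e)$ is nondegenerate. Hence $c(e)$ is good.

Next, $Lie_e\,c(e)=0$, so $e$ is a Killing field of $\langle\ ,\ \rangle$. The form $\langle e,\ \cdot\ \rangle=(E,\ \cdot\ )$ is closed. Therefore $e$ is parallel. Finally, (\ref{lieE}) and $Lie_Ee=-e$ give $Lie_E(\cdot)=\cdot$ and $Lie_E\langle\ ,\ \rangle=(2-d)\langle\ ,\ \rangle$. Being an infinitesimal homothety, $E$ is affine. \epf

For an arbitrary vector field $e$ substitute $B_k^i=\pal_ke^i$. Then $\Phi_{ijk}$ is $(Lie_e\,c)^{ij}_k$ with its indices lowered. Put
$$
\theta_{ij}=\pal_ie_j+\pal_je_i+e^lF_{lij},\qquad \Delta_{jk,i}=\pal_j\pal_ke_i+F_{jk}^l\,\pal_le_i .
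$$
Direct differentiation gives
\beq\label{id1}
\pal_k\theta_{ij}=\Delta_{ki,j}+\Delta_{kj,i}+\Phi_{ijk}.
\eeq

\begin{lemma}\label{l2}
An admissible field satisfies $\theta=0$ and (\ref{prol}). It continues analytically, as an admissible field, along every path in $M_*$. The space $L_N(p)$ consists of the 1-jets of those solutions of (\ref{prol}) for which $[e,E]=e$ and all derivatives of $Lie_e\,c$ of order less than $N$ vanish at $p$.
\end{lemma}

\pf By (\ref{adm}), $Lie_e\,(c(E))=c(e)$, which is the equation $\theta=0$. Then (\ref{id1}) shows that $\Delta$ is skew in its last two indices. It is symmetric in the first two, so it vanishes. This is (\ref{prol}).

The system (\ref{prol}) consists of $n$ copies of (\ref{tw}) with $\nu=-1$. Its solutions thus have arbitrary 1-jets at $p$ and continue along all paths. The identities (\ref{adm}) persist under continuation. For a solution of (\ref{prol}),
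$$
\pal_m\big((r-1)e^i-E^k\pal_ke^i\big)=(r-1-r+1)\,\pal_me^i=0 .
$$
The expression in brackets is the $i$-th component of $[e,E]-e$. So (\ref{L0}) at one point implies $[e,E]=e$ everywhere. Lastly, $D_m$ acts on solutions of (\ref{prol}) as $\pal_m$. \epf

These two lemmas prove (a). They also show that $\dim\EE_p$ is independent of $p$ and that $\EE_p$ embeds in every $L_N(p)$.

\medskip\noindent{\it Proof of} (b). By Lemma \ref{l2}, the spaces $L_0(p)$ form a bundle with a flat connection $\hat\nabla$, whose horizontal sections are 1-jets of solutions of (\ref{prol}). Its rank is $n^2$, since $E(p)\neq0$. Let $k_N$ be the least dimension of $L_N$. The sequence $k_N$ does not increase, so $k_N=k_{N+1}$ for some $N\le n^2$.

On a dense open set $L_N=L_{N+1}$ is then a subbundle. Let $\sigma$ be a section of it, and let $\Lambda$ be one of the forms $D_{m_1}\cdots D_{m_s}\Phi_{ijk}$ with $s<N$. We have
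$$
0=\pal_m(\Lambda(\sigma))=(D_m\Lambda)(\sigma)+\Lambda(\hat\nabla_m\sigma)=\Lambda(\hat\nabla_m\sigma).
$$
So $L_N$ is invariant under $\hat\nabla$ and is spanned by horizontal sections. These lie in $L_{N+1}\subset L_1$ at every point, hence they come from admissible fields. Thus $k_N=k_{n^2}=\dim\EE_p$. \epf

To prove (c) we pass to the coordinates of Lemma \ref{can} and put
$$
K(u)=\Big\{a\in\CC^n:\ \sum_ka_kt_{ki}(u)=0,\ \ \sum_ka_kt_{kij}(u)=0\ \text{ for all }i,j\Big\}.
$$
We identify $a$ with the tangent vector $\sum a_i\pal_{u_i}$. It is regular when the numbers $a_i/u_i$ are distinct and nonzero.

\begin{lemma}\label{l3}
A field $e=\sum a_i(u)\pal_{u_i}$ is admissible if and only if the $a_i$ are constants and
\beq\label{cone}
\sum_ka_kt_{ki}=0\qquad\text{for all }i.
\eeq
If the $a_i$ are constants and (\ref{cone}) holds at a point $q$, then the 1-jet of $e$ lies in $L_1(q)$. The map $(e,B)\mapsto e$ embeds $L_2(q)$ in $K(q)$.
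\end{lemma}

\pf The equation $[e,E]=e$ means that
\beq\label{hom}
\sum_ju_j\pal_{u_j}a_i=0 .
\eeq
By (\ref{canform}), $c=\sum t_i^{-1}\pal_{u_i}\otimes\pal_{u_i}\otimes du_i$. The only components of $Lie_e\,c$ that can be nonzero are, with $j\ne i$,
\begin{gather*}
(Lie_e\,c)^{ii}_j=\frac{\pal_{u_j}a_i}{t_i},\qquad (Lie_e\,c)^{ij}_j=(Lie_e\,c)^{ji}_j=-\frac{\pal_{u_j}a_i}{t_j},\\
(Lie_e\,c)^{ii}_i=-\frac{e(t_i)}{t_i^2}-\frac{\pal_{u_i}a_i}{t_i}.
\end{gather*}
Assume (\ref{hom}). Then $Lie_e\,c$ vanishes at $q$ to a given order if and only if all the $\pal_{u_j}a_i$, including $j=i$, and all the $e(t_i)$ vanish to that order. This gives the first two statements.

For a field representing an element of $L_2(q)$ the order is two. So $a(u)-a(q)$ vanishes to order three, and $\sum_ka_k(q)t_{ki}(u)$ vanishes to order two. Hence $a(q)\in K(q)$, and $a(q)$ determines the 1-jet. \epf

The next lemma explains why no further differentiation is needed.

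\begin{lemma}\label{key}
Suppose that, on a connected open set, $K(u)$ has constant dimension and contains a regular vector at every point. Then $K(u)$ does not depend on $u$.
\end{lemma}

\pf Regular vectors form a nonempty Zariski open subset of each fibre, so the bundle $K$ is locally spanned by regular sections. Let $a(u)$ be one of them. It suffices to show that every $\pal_{u_j}a$ is a section of $K$.

Consider the symmetric tensor $T_{ijl}=\sum_ka_kt_{kijl}$. Differentiating $\sum_ka_kt_{kil}=0$ we find
\beq\label{T}
T_{ijl}=-\sum_k(\pal_{u_j}a_k)\,t_{kil}.
\eeq
This tensor has three properties. First, contracting (\ref{T}) with $a_l$ gives
\beq\label{Ta}
\sum_la_lT_{ijl}=0 .
\eeq
Second, $t_{kij}$ is homogeneous of degree $-d-2$, so
\beq\label{Tu}
\sum_lu_lT_{ijl}=-(d+2)\sum_ka_kt_{kij}=0 .
\eeq
Third, the operator $\sum a_k\pal_{u_k}$ annihilates all first and second derivatives of $t$. Applying it to (\ref{DE}) we see that $T_{ijl}=0$ for distinct $i,j,l$.

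For $i\ne j$, equations (\ref{Ta}) and (\ref{Tu}) now reduce to
$$
a_iT_{iij}+a_jT_{ijj}=0,\qquad u_iT_{iij}+u_jT_{ijj}=0 .
$$
The determinant $a_iu_j-a_ju_i$ is nonzero by regularity. So $T_{iij}=T_{ijj}=0$. Then (\ref{Tu}) with $j=i$ gives $T_{iii}=0$. Hence $T=0$.

By (\ref{T}), the vector $\pal_{u_j}a$ satisfies the second group of equations defining $K$. It also satisfies the first, because
$$
\sum_k(\pal_{u_j}a_k)\,t_{ki}=-\sum_ka_kt_{kij}=0 .
$$
\epf

\noindent{\it Proof of} (c). Since $p$ is generic, $L_2$ is a vector bundle near $p$. It therefore contains a pair with regular $e$ at all points of a neighbourhood of $p$. An algebra with a regular element is semisimple, so Lemma \ref{can} applies. By Lemma \ref{l3}, $K(q)$ contains a regular vector for all $q$ near $p$.

Choose such a $q$ with $\dim K(q)$ minimal. By Lemma \ref{key}, $K$ is constant near $q$. By Lemma \ref{l3}, its elements are admissible fields. Thus
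$$
\dim\EE_p\le\dim L_2(p)\le\dim L_2(q)\le\dim K(q)\le\dim\EE_q=\dim\EE_p .
$$
So $\EE_p\to L_2(p)$ is an isomorphism. In particular there is an admissible field that is regular at $p$. By (a) it defines a Frobenius structure, which is semisimple.

Conversely, on a semisimple Frobenius manifold the eigenvalues of $E\,\cdot$ are local coordinates at a generic point. The unity is then regular at some point, since $e*$ is inverse to $E\,\cdot\,$. Its continuation to the universal covering of $M_*$ is admissible, and is regular outside a proper analytic subset. This proves the last assertion of (c). \epf

We finish the section by comparing admissibility with AFM3.

\begin{prop}\label{afm}
Every admissible field has the shift property of {\rm AFM3}. The converse holds on any semisimple domain on which no basic idempotent spans a parallel line field.
\end{prop}

\pf If $f$ solves (\ref{tw}), then associativity gives
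$$
\pal_i\pal_j(ef)-(\nu-1)F_{ij}^l\,\pal_l(ef)=(\Delta_{ij,k}+\nu\,\Xi_{ijk})\,\pal^kf,
$$
where
$$
\Xi_{ijk}=\big((Lie_e*)(\pal_i,\pal_j)+e*\pal_i*\pal_j,\ \pal_k\big).
$$
So the shift property means $\Delta=\Xi=0$. Expanding the Lie derivative one finds
\beq\label{id2}
\Xi_{ijk}=\Phi_{ijk}+\theta_{il}F^l_{jk}+\theta_{jl}F^l_{ik}-\theta_{kl}F^l_{ij}.
\eeq
The first claim now follows from Lemma \ref{l2}.

Conversely, let $\Delta=\Xi=0$ and $e=\sum a_i\pal_{u_i}$. Evaluating $\Xi=0$ on the pair $(\pal_{u_j},\pal_{u_j})$ gives $\pal_{u_j}a_i=0$ for all $i$. So the $a_i$ are constants, and
$$
\theta=Lie_e(\ ,\ )+(e*\,\cdot\,,\,\cdot\,)=\sum_i\frac{e(t_i)}{u_i}\,du_i^2 .
$$
Thus $\theta(x,y)=(w*x,y)$, where $w*$ has the eigenvalues $w_i=e(t_i)/t_i$. Identities (\ref{id1}) and (\ref{id2}) become $\nabla_x(w*)=-(x*w)*$. In the orthonormal frame $f_i$ of normalized idempotents this reads
$$
dw_i=-w_i\,\frac{du_i}{u_i},\qquad (w_i-w_j)(\nabla f_i,f_j)=0 .
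$$
Hence $w_i=b_i/u_i$ with constants $b_i$. If $b_i\ne0$, then $w_i\not\equiv w_j$ for all $j\neq i$, so $f_i$ is parallel. This is excluded. Therefore $e(t_i)=0$ for all $i$, and $e$ is admissible by Lemma \ref{l3}. \epf

{\bf Remark 1.} Some hypothesis is needed in the converse. Take $n=1$, $dt=u^{-d}du$ and $e=\pal_u$. Twisted periods are the functions with $f'={\rm const}\cdot u^{r+\nu-1}$, so AFM3 holds. But (\ref{rec}) gives the metric $u^{-d}du^2$, for which $e$ is parallel only if $d=0$. The proof of the Reconstruction Theorem in \cite{Du} uses the identity $\theta=0$, which in general has to be read as part of the axiom.

\section{Uniqueness of the reconstruction and monodromy data}\label{s4}

Let $M$ be a semisimple Frobenius manifold with unity $e$. We work near a point where the eigenvalues $u_i$ of $E\,\cdot$ are distinct and nonzero. They are coordinates as in Lemma \ref{can}, with $e=\sum\pal_{u_i}$ and $\langle\ ,\ \rangle=\sum t_i\,du_i^2$. We first recall some facts from \cite{Du99} and \cite[Sections 2 and 4]{Du}.

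Let $\Psi$ be the matrix expressing a flat frame in the orthonormal frame of normalized idempotents. The column $\psi=\Psi e$ has entries $\psi_i=\sqrt{t_i}$. Let $\Gamma$ be the symmetric matrix with zero diagonal and entries $\gamma_{ij}=\pal_{u_j}\psi_i/\psi_j$. Put $U={\rm diag}(u_1,\dots,u_n)$, and let $E_i$ be the diagonal matrix units. Then
\beq\label{psi}
\pal_{u_i}\Psi=[\Gamma,E_i]\Psi,\qquad V:=[\Gamma,U]=\Psi\,{\mathcal V}\,\Psi^{-1}.
\eeq
Here the constant matrix ${\mathcal V}$ is $\frac{2-d}2$ minus the covariant derivative of $E$ for $\langle\ ,\ \rangle$. The equation
\beq\label{ode}
\frac{dY}{dz}=\Big(U+\frac Vz\Big)Y
\eeq
has a fundamental solution $Y_0=\Psi\,\Theta(z)z^{\hat\mu}z^R$, with $\Theta$ holomorphic and $\Theta(0)=1$. It also has fundamental solutions $Y_R$, $Y_L$ with the expansion $(1+Y_1/z+\cdots)e^{zU}$ at infinity, valid in two sectors of opening greater than $\pi$ that cover $\CC^*$. On the two overlaps, $Y_L=Y_RS$ and $Y_L=Y_RS^T$ respectively, where $S$ is the {\it Stokes matrix}. The {\it central connection matrix} $C$ is defined by $Y_0=Y_RC$.

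By Theorem \ref{main} and Lemma \ref{l3}, the Frobenius structures with the same dual as $M$ correspond to the admissible fields $\pal_a=\sum a_i\pal_{u_i}$ with nonzero constants $a_i$.

\begin{theorem}\label{mon}
Let $A={\rm diag}(a_1,\dots,a_n)$. The field $\pal_a$ is admissible if and only if $AS=SA$ and the matrix
$$
Q(z)=z^{\hat\mu}z^R\,C^{-1}AC\,z^{-R}z^{-\hat\mu}
$$
has at most a simple pole at $z=0$, with residue annihilating $e$.
\end{theorem}

\pf Put $W=[\Gamma,A]$. By (\ref{psi}), $\pal_a\psi=W\psi$. So, by Lemma \ref{l3}, $\pal_a$ is admissible if and only if $W\psi\equiv0$. Note also that
\beq\label{PQ}
P(z):=Y_RAY_R^{-1}=\Psi\,\Theta(z)\,Q(z)\,\Theta(z)^{-1}\Psi^{-1}.
\eeq

Suppose that $W\psi\equiv0$. Then $\pal_a\Gamma=0$, and so $\pal_aV=[\Gamma,A]=W$. On the other hand, $\pal_aV=[W,V]$ by (\ref{psi}). Hence
\beq\label{WV}
[W,V]=W .
\eeq
Together with the identity $[U,W]=[A,V]$, this gives
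$$
\frac d{dz}\Big(A+\frac Wz\Big)=\Big[U+\frac Vz,\ A+\frac Wz\Big].
$$
Thus $(A+W/z)Y_R=Y_RA'$ for a matrix $A'$ independent of $z$. By the expansion of $Y_R$, the matrix $e^{zU}A'e^{-zU}$ tends to $A$ in a sector of opening greater than $\pi$. For $i\ne j$ this sector contains a ray on which $e^{z(u_i-u_j)}$ grows. So $A'=A$. The same argument applies to $Y_L$, and therefore $AS=SA$. Moreover $P=A+W/z$. By (\ref{PQ}), $Q$ has at most a simple pole, and its residue $\Psi^{-1}W\Psi$ annihilates $e$.

Conversely, suppose that both conditions hold. The diagonal matrix $A$ also commutes with $S^T$. So $P=Y_LAY_L^{-1}$ on both overlaps, and $P$ is single-valued on $\CC^*$. Substituting the expansion into (\ref{ode}) gives $[Y_1,U]=V$, so $Y_1-\Gamma$ is diagonal. Hence $P=A+W/z+O(z^{-2})$ at infinity. By (\ref{PQ}), $P$ has at most a simple pole at $0$, with residue annihilating $\psi$. Liouville's theorem gives $P=A+W/z$, and so $W\psi=0$. As the monodromy data are locally constant, this holds at all nearby points. \epf

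The {\it graph} of a square matrix has the vertices $1,\dots,n$, with $i\neq j$ joined when the $(i,j)$ or the $(j,i)$ entry is not identically zero.

\begin{cor}\label{uniq}
Assume one of the following:

{\rm(1)} the graph of $S$ is connected;

{\rm(2)} the graph of $\Gamma$ is connected, and no two eigenvalues of ${\mathcal V}$ differ by $1$.

\noindent Then the dual determines the Frobenius structure, even locally, up to multiplying $\cdot$ and $\langle\ ,\ \rangle$ by one and the same nonzero constant.
\end{cor}

\pf Let $\pal_a$ be admissible. In case (1), $AS=SA$ forces $A$ to be scalar. In case (2), equation (\ref{WV}) forces $[\Gamma,A]=W=0$, and again $A$ is scalar. So $\dim\EE_p=1$ at one point, hence at all points, and the claim follows from (\ref{rec}). \epf

Condition (1) has to be checked in one chart only. It holds for orbit spaces of irreducible Coxeter groups, where the graph of $S$ in a suitable chart is the Coxeter graph \cite{Du99}. It also holds for the quantum cohomology of projective spaces, where in a suitable chart the entries above the diagonal are binomial coefficients up to sign \cite{Gu}. Under either condition, Theorem \ref{main}(c) shows that (\ref{L0})--(\ref{L2}) has exactly one solution at a generic point, up to a factor. The direction of the unity is then a rational function of $E$ and of the third, fourth and fifth derivatives of $F$.

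\section{Examples and applications}\label{s5}

\subsection{Sharpness of the existence and uniqueness results}\label{sharp}

Substitute $t=\chi(\tau)$ into the difference of the two sides of (\ref{DE}). The result is $\chi'$ times the same difference for $\tau$, plus
$$
\Big(2\chi'''-\frac{3\chi''^2}{\chi'}\Big)\tau_i\tau_j\tau_k .
$$
This term vanishes for $\chi=1/\tau$. So, if $\tau$ solves (\ref{DE}) and is homogeneous of degree $1$, then $t=1/\tau$ defines a dual-type structure of charge $2$. This is the inversion symmetry, whose action on duals was studied in \cite{MS}. We have
\beq\label{inv}
t_{ij}=-\frac{\tau_{ij}}{\tau^2}+\frac{2\tau_i\tau_j}{\tau^3}.
\eeq

{\bf Example 1.} Let $\tau=\sum b_iu_i$, with $n\ge3$, all $b_i\ne0$ and $\sum b_i=0$. By (\ref{inv}), $\pal_a$ is admissible if and only if $\sum a_ib_i=0$. So the structure is dual to a Frobenius manifold, all its $\gamma_{ij}$ with $i\ne j$ are nonzero, and yet $\dim\EE_p=n-1$. Connectedness of the graph of $\Gamma$ alone does not imply uniqueness.

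\medskip
{\bf Example 2.} We now prove Theorem \ref{main}(d). Let $x_i$ and $u_i$, $i=1,2,3$, be the critical points and critical values of
$$
\lambda(x)=x^4+y_1x^2+y_2x+y_3,
$$
and put $\tau=y_3-y_1^2/4$. The interpolation formula $\pal_{u_i}\lambda=\lambda'(x)/\big((x-x_i)\lambda''(x_i)\big)$ gives
$$
\tau_i=\frac{4x_i^2}{\lambda''(x_i)}.
$$
For the Frobenius manifold $A_3$, the column of $\Psi$ corresponding to the flat field $\pal/\pal y_2$ has entries ${\rm const}\cdot x_i/\sqrt{\lambda''(x_i)}$. By (\ref{psi}), the metric $\sum\tau_i\,du_i^2$ has the same rotation coefficients $\gamma_{ij}$ as the flat metric of $A_3$. Hence $\tau$ solves (\ref{DE}).

The function $\tau$ has degree $1$, and $\sum\tau_i=\pal\tau/\pal y_3=1$. So its Hessian annihilates $u$ and ${\bf 1}=(1,1,1)$. The $\tau_i$ are not constant, so at a generic point these two vectors span the kernel.

Take $t=1/\tau$ and $a=u-\tau\,{\bf 1}$. Then $\sum a_k\tau_{ki}=0$ and $\sum a_k\tau_k=0$. By (\ref{inv}), the vector $a$ satisfies (\ref{cone}) at the point $u$. The numbers $a_i/u_i=1-\tau/u_i$ are generically distinct and nonzero. By Lemma \ref{l3}, $L_1$ contains a pair with regular $e$ on a dense open set.

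Now let $\pal_b$ be admissible. The function $\pal_bt$ is constant and has degree $-2$, so it vanishes. Thus $\pal_b\tau=0$, and the constant vector $b$ lies in the span of $u$ and ${\bf 1}$ for all generic $u$. This makes $b$ a multiple of ${\bf 1}$, and $\pal_b\tau=0$ then gives $b=0$. So this structure is nowhere the dual of a Frobenius manifold.

\subsection{Veselov's systems and Axiom AFM3}

Let $\cA$ be a finite set of pairwise nonproportional unit vectors in Euclidean ${\mathbb R}^n$, with weights $k_\al>0$. Write $\al(x)=(\al,x)$ and $\pi_\al x=\al(x)\,\al$, and let $H_\al\subset\CC^n$ be the kernel of $\al$. Assume that
\beq\label{sum}
\sum_{\al\in\cA}k_\al\pi_\al={\rm id}.
\eeq
Fix any $r\in\CC^*$. On $M_*=\CC^n\setminus\bigcup H_\al$ put
\beq\label{vee}
x*y=\sum_{\al\in\cA}\kappa_\al\,\frac{\al(x)\al(y)}{\al(p)}\,\al,\qquad \kappa_\al=\frac{k_\al}r,\qquad E=rp .
\eeq
The potential is $F=\frac14\sum\kappa_\al\,\al(p)^2\log\al(p)^2$. The multiplication is associative exactly when the covectors $\sqrt{k_\al}\,\al$ form a real {\it $\vee$-system} in the sense of Veselov \cite{Ve,FV}. We then have a dual-type structure of charge $d=1-2r$, with $t=r(p,p)/2$. The system is {\it irreducible} if $\cA$ is not the union of two nonempty mutually orthogonal subsets.

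\begin{theorem}\label{ves}
For an irreducible real $\vee$-system with $n\ge2$ the following are equivalent.

{\rm(1)} Axiom {\rm AFM3} holds on some nonempty open subset of $M_*$.

{\rm(2)} On some nonempty open subset, (\ref{vee}) is the dual of a Frobenius manifold.

{\rm(3)} The $H_\al$ are all the mirrors of a finite Coxeter group, all the weights $k_\al$ are equal, and $d=1-2/h$, where $h$ is the Coxeter number.
\end{theorem}

The classification of real $\vee$-systems is an open problem (see \cite{BPV}), and the proof does not use it. Dubrovin \cite[Section 4]{Du} derived the poles of the dual multiplication along the discriminant from the Frobenius structure. We argue in the opposite direction: we start from a pole and produce a reflection.

\begin{lemma}\label{wall}
Let $p_0$ be a real point of $H=H_\al$ lying on no other hyperplane, and put $\kappa=\kappa_\al$. There are holomorphic coordinates $s,u_2,\dots,u_n$ near $p_0$ such that $H=\{s=0\}$ and such that $u_1=s^\kappa,u_2,\dots,u_n$ are, locally off $H$, coordinates as in Lemma \ref{can}. Moreover
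\beq\label{exp}
t=\sum_{m\ge0}\varphi_m(u_2,\dots,u_n)\,s^m,\qquad \varphi_1=0,\quad\varphi_2(p_0)\neq0 .
\eeq
\end{lemma}

\pf Write $C_x$ for the operator $x*$. For a constant vector $x\in H$ it is holomorphic near $p_0$. So is $J=\al(p)\,C_\al$, and $J=\kappa\pi_\al$ on $H$. All these operators are symmetric and commute. At $p_0$ the $C_x$, $x\in H$, therefore preserve $H$, and they make $H$ a commutative associative algebra. By (\ref{sum}) it has the unity $E(p_0)$. For real $x$ the operator $rC_x(p_0)$ is real symmetric. So all the $C_x(p_0)$ are diagonalizable, and the algebra is isomorphic to $\CC^{n-1}$.

For generic $x\in H$ and $b\in\CC$, the operator $C_x+bJ$ thus has simple spectrum at $p_0$. Its eigenvectors give a holomorphic orthonormal frame $f_1,\dots,f_n$ near $p_0$, which diagonalizes every $C_y$ off $H$. On $H$ the frame diagonalizes $\pi_\al$. So we may assume that $f_1=\al$ and $\al(f_j)=0$ on $H$, for $j\ge2$. The eigenvalue of $C_y$ on $f_i$ is
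$$
dv_i(y)=(C_yf_i,f_i)=\kappa\,\al(f_i)^2\,\frac{\al(y)}{\al(p)}+\text{holomorphic terms},
$$
where $v_i=\log u_i$. Hence the closed forms $dv_1-\kappa\,d\log\al(p)$ and $dv_2,\dots,dv_n$ are holomorphic near $p_0$. In particular $v_1=\kappa\log s$, where $s$ is $\al(p)$ times a nonvanishing holomorphic function. At $p_0$ the forms $dv_2,\dots,dv_n$ restrict to the $n-1$ characters of the algebra $H$. These are independent, so $s,u_2,\dots,u_n$ are coordinates.

The metric is diagonal in these coordinates, and $E=\kappa^{-1}s\,\pal_s+\sum_{j\ge2}u_j\pal_{u_j}$. Therefore
$$
\pal_st=(E,\pal_s)=\kappa^{-1}s\,(\pal_s,\pal_s),\qquad(\pal_s,\pal_s)\ne0 .
$$
This gives (\ref{exp}). \epf

By Lemma \ref{l3}, every admissible germ at a point of $M_*$ near $p_0$ has the form
\beq\label{ewall}
e=\frac{a_1}\kappa\,s^{1-\kappa}\pal_s+\pal',\qquad\pal'=\sum_{j\ge2}a_j\pal_{u_j},
\eeq
with constant $a_i$, and $e(t)$ is constant.

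\begin{lemma}\label{quant}
Suppose that an invertible admissible field exists on some nonempty open set. Then each $\kappa_\al$ is either $2$ or a negative integer. If $\kappa_\al=2$, the reflection in $H_\al$ permutes the hyperplanes $H_\beta$, $\beta\in\cA$.
\end{lemma}

\pf Continue the field to a point near $p_0$, using Lemma \ref{l2}. It remains generically invertible, so $a_1\ne0$ in (\ref{ewall}). The equation $e(t)={\rm const}$ reads
\beq\label{series}
\frac{a_1}\kappa\,s^{2-\kappa}\big(2\varphi_2+3\varphi_3s+\cdots\big)={\rm const}-\sum_{m\ge0}(\pal'\varphi_m)\,s^m .
\eeq
The right side is holomorphic and has no term linear in $s$. Since $\varphi_2\ne0$, the number $2-\kappa$ is a nonnegative integer different from $1$. As $\kappa\ne0$, the first claim follows.

If $\kappa=2$, then (\ref{series}) gives
$$
\frac{a_1}2(m+2)\,\varphi_{m+2}=-\pal'\varphi_m,\qquad m\ge1 .
$$
Starting from $\varphi_1=0$ we find that $t$ is even in $s$. The involution $s\mapsto-s$ thus preserves $t$ and all the $u_i$. By (\ref{canform}) it preserves the metric and the multiplication. A local isometry of $\CC^n$ is affine. This one fixes $H_\al$ pointwise and is not the identity, so it is the reflection in $H_\al$. It preserves the rational tensor (\ref{vee}), and hence its set of poles. \epf

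\begin{lemma}\label{neg}
If all the $\kappa_\al$ are negative integers, then every admissible field is zero.
\end{lemma}

\pf All the fields (\ref{ewall}) are now holomorphic near $p_0$ and tangent to $H_\al$. So admissible fields have trivial monodromy around each hyperplane. Such loops generate $\pi_1(M_*)$ as a normal subgroup. Hence every admissible germ extends to a single-valued field $e$ on $M_*$.

Expand $e$ in a Laurent series in $\al(p)$ along the connected set $H_\al\setminus\bigcup_{\beta\ne\al}H_\beta$. The coefficients of the negative powers vanish near $p_0$, hence identically. So $e$ is holomorphic outside a set of codimension two, and therefore on all of $\CC^n$. It is tangent to every $H_\al$, so
$$
C_e=\sum_\al\kappa_\al\frac{\al(e)}{\al(p)}\,\pi_\al
$$
is also holomorphic on $\CC^n$.

The number $r=k_\al/\kappa_\al$ is real, so equations (\ref{adm}) are real. It suffices to treat a field $e$ that is real on ${\mathbb R}^n$. Then $C_e$ is real symmetric there. The constant $e(t)=r(p,e)$ vanishes at the origin, so $e$ is tangent to the spheres centred at $0$. Put $f={\rm tr}\,C_e$. In canonical coordinates $f=\sum a_i/u_i$, whence
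$$
e(f)=-{\rm tr}\,C_e^2 .
$$
This identity holds everywhere by analyticity. At a maximum or a minimum of $f$ on a real sphere we have $e(f)=0$, so $C_e=0$ and $f=0$ there. Thus $f$ vanishes on every sphere. The identity then gives $C_e=0$ on ${\mathbb R}^n$, and $e=C_eE=0$. \epf

\noindent{\it Proof of Theorem \ref{ves}.} The algebra (\ref{vee}) is semisimple at real points, hence on a dense open set. A parallel idempotent line would be spanned by a constant common eigenvector $f$ of all the operators $x*$. Taking residues, we see that $f$ is an eigenvector of every $\pi_\al$. So each $\al$ is proportional or orthogonal to $f$. This is impossible, because $\cA$ spans, is irreducible, and $n\ge2$. Proposition \ref{afm} and Theorem \ref{main}(a) now show that (1) and (2) are equivalent.

Assume (2). All the $\kappa_\al$ are positive multiples of $1/r$. By Lemma \ref{quant}, either they all equal $2$ or they are all negative integers. Lemma \ref{neg} excludes the second case. So the weights are equal, and the reflections in the $H_\al$ permute the finite spanning set $\pm\cA$. They therefore generate a finite irreducible Coxeter group. Every reflection in this group is conjugate to one of the generators, and there are $nh/2$ reflections \cite[Sections 1.14 and 3.18]{Hu}. Hence the $H_\al$ are all the mirrors. The trace of (\ref{sum}) gives $2r\cdot nh/2=n$, that is, $r=1/h$. This proves (3).

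Finally, by \cite[Section 5.2]{Du} the Frobenius structure on the orbit space of a finite irreducible Coxeter group has charge $1-2/h$, and its dual has the form (\ref{vee}) with equal weights. Their common value is fixed by (\ref{sum}). So (3) implies (2). \epf

{\bf Remark 2.} In particular, AFM3 fails for the systems $B_n$, $F_4$ and $I_2(2m)$, $m\geq2$, with different positive weights on the two orbits of mirrors. It also fails for Veselov's real deformed root systems \cite{Ve} and for the irreducible restrictions to Coxeter strata \cite{FV}, in rank at least two, unless they are themselves Coxeter systems with equal weights. The theorem does not extend as stated to complex $\vee$-systems: there are logarithmic potentials with an indefinite metric and weights of both signs that are dual to Frobenius manifolds \cite{RS,SS}. Theorem \ref{main} applies to each complex system, but we do not classify them here.

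\end{document}
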